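\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tcirc}{\mathbin{\tilde\circ}}

\title{Frobenius pencils by linear algebra at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolsinov, Konyaev and Matveev classified, in terms of labelled rooted forests, the pairs of compatible flat metrics that have common Frobenius coordinates and simple spectrum. We give a short, self-contained proof of both directions of their theorem. The classification is read off from the multiplication table of affine functions in an eigenbasis chosen at a single point. No differential equation has to be solved.
\end{abstract}

\section{The theorem and its history}

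Metrics are contravariant and of arbitrary signature. Coordinates $u^1,\dots,u^n$ are \emph{Frobenius} for a symmetric tensor $g$ if
\[
g^{ij}=b^{ij}+a^{ij}_k u^k,
\]
where the $a^{ij}_k$ are the structure constants of a commutative associative algebra and $b$ is a constant, possibly degenerate, invariant form on it. Two flat metrics are \emph{Poisson compatible} if each nondegenerate linear combination is flat and its symbols $\Gamma^{ij}_k=g^{is}\Gamma^j_{sk}$ are the same linear combination of the symbols of the two metrics.

\paragraph{The models.}
Partition $\{1,\dots,n\}$ into blocks $\alpha$ of sizes $n_\alpha$, and let the blocks be the vertices of a rooted forest. Write $\beta\to\alpha$ if $\beta$ is a child of $\alpha$, and $\alpha\prec\beta$ if $\alpha$ is a proper ancestor of $\beta$. Give each non-root $\beta$ a numerical label $\lambda_\beta$. Define functions $w_\alpha$ and $u_\alpha^k$ of $x_1,\dots,x_n$ recursively by
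\begin{equation}\label{F}
\begin{gathered}
F_\alpha(s)=w_\alpha\prod_{j\in\alpha}(s-x_j)
=w_\alpha s^{n_\alpha}-\sum_{k=1}^{n_\alpha}u_\alpha^k s^{n_\alpha-k},\\
w_\alpha=1\ \text{ for a root }\alpha,\qquad
w_\beta=F_\alpha(\lambda_\beta)\ \text{ for }\beta\to\alpha .
\end{gathered}
\end{equation}
Let $\Omega$ be the set where $F_\alpha'(x_i)\ne0$ for all $\alpha$ and all $i\in\alpha$; the prime denotes $d/ds$. The $u_\alpha^k$ are local coordinates on $\Omega$. Indeed, the Jacobian is block triangular, and its diagonal blocks are nonzero multiples of the Jacobians of the Vi\`ete maps at distinct roots.

Let $P=(P_\alpha)$ be polynomials with $\deg P_\alpha\le n_\alpha+1$, and let $A_\alpha$ be the coefficient of $s^{n_\alpha+1}$ in $P_\alpha$. Put
\[
g_P=\sum_\alpha\sum_{i\in\alpha}\frac{P_\alpha(x_i)}{F_\alpha'(x_i)}
\Bigl(\frac{\partial}{\partial x_i}\Bigr)^2 .
\]
Call $P$ \emph{admissible} if it satisfies the following linear conditions:
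\begin{itemize}
\item[(i)] $A_\alpha=0$ for each root $\alpha$;
\item[(ii)] $P_\alpha(\lambda_\beta)=0$ and $P_\alpha'(\lambda_\beta)=A_\beta$ whenever $\beta\to\alpha$;
\item[(iii)] $P_\alpha'(\lambda)=0$ whenever two distinct children of $\alpha$ have the same label $\lambda$.
\end{itemize}
These are the metrics, coordinates and conditions of \cite[\S4.1]{BKM}. In the notation used there, $\prod_{j\in\alpha}(s-x_j)=\det(s\,\mathrm{Id}-L_\alpha)$ and $\widehat g_\alpha=g_\alpha^{\mathsf{LC}}/w_\alpha$.

As in \cite{BKM}, complex coordinates are allowed. Call the data \emph{conjugation symmetric} if there is an involution $i\mapsto i^*$, inducing an automorphism of the forest, such that $\lambda_{\beta^*}=\overline{\lambda_\beta}$ and $P_{\alpha^*}=\overline{P_\alpha}$ coefficientwise. Then $g_P$ is real on the real form $x_{i^*}=\overline{x_i}$, and the real and imaginary parts of the $u_\alpha^k$ supply real coordinates. We compute over $\C$; the resulting identities restrict to every real form.

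\begin{theorem}[{\cite[Theorems 4 and 5]{BKM}}]\leavevmode
\begin{itemize}
\item[\rm(A)] For every labelled forest, the $u_\alpha^k$ are Frobenius coordinates for all $g_P$ with $P$ admissible. The nondegenerate members of this family are flat and pairwise Poisson compatible.
\item[\rm(B)] Let $g,\tilde g$ be Poisson compatible flat metrics with common Frobenius coordinates. Suppose that $\tilde g g^{-1}$ has $n$ distinct eigenvalues at a point $o$. Then there are a labelled forest, coordinates $x$ near $o$, and admissible $P,\tilde P$ such that $g=g_P$ and $\tilde g=g_{\tilde P}$. The given Frobenius coordinates are affinely equivalent to the $u_\alpha^k$. The data and coordinates are conjugation symmetric, and they are real if the eigenvalues are real.
\end{itemize}
\end{theorem}

\paragraph{Previous work.}
The one-block pencil is due to Antonowicz and Fordy \cite{AF} and was studied by Ferapontov and Pavlov \cite{FP}. A recent algebraic verification of this one-block case of (A) is given in \cite{BMS}.

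The general theorem is the main result of \cite{BKM}, where it serves to classify compatible Poisson operators of order $3+1$. The only complete proof I know is the original one \cite[\S\S6--8]{BKM}. For (B), it diagonalises a Nijenhuis operator, introduces a third flat connection, and integrates a nonlinear system of PDEs. It then uses Solodovnikov's classification of constant curvature metrics of Levi-Civita type, together with an analysis of Casimirs of warped products. For (A), it develops ``pro-Frobenius'' coordinates for constant curvature metrics and glues them inductively. The authors write that they did not succeed ``by purely algebraic means'' \cite[\S2.2]{BKM}. In \cite{Sep}, where they apply the result to separation of variables, they call the proof ``quite long and complex''.

\paragraph{What is new.}
The contribution of this paper is the proof, which needs none of those tools. Its key observation is that affine functions vanishing at $o$, chosen with eigencovectors as differentials, satisfy
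\[
g(df_i,df_j)\in\operatorname{span}(f_i,f_j)\qquad(i\ne j).
\]
The forest and conditions (i)--(iii) then follow from four instances of the associative law. Part (A) follows from one partial fraction expansion and one visibly closed $1$-form. Constant eigenvalues and one-dimensional blocks need no separate treatment.

No result of \cite{BKM} is assumed, but I retain two of its ideas. One is to obtain the forest from the vanishing pattern in a three-index identity \cite[\S7.1]{BKM}. The other is the Hessian criterion for Frobenius coordinates \cite[\S8]{BKM}.

\section{The algebra of affine functions}

Fix coordinates $u$, and let $V$ be the complex span of $1,u^1,\dots,u^n$. Given $g$, put
\[
f\circ h=g(df,dh).
\]
This product is commutative, and $1\circ f=0$. The space $V$ is closed under $\circ$ exactly when the $g^{ij}$ are affine, and in that case
$(u^i\circ u^j)\circ u^r=a^{ij}_k(b^{kr}+a^{kr}_lu^l)$.
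Thus \emph{$u$ is Frobenius for $g$ if and only if $(V,\circ)$ is an associative algebra.}

The following dictionary is known \cite{BN,K,BKM}. We include its proof.

\begin{lemma}
A metric with Frobenius coordinates is flat. Two metrics with common Frobenius coordinates are Poisson compatible if and only if every linear combination of their products on $V$ is associative.
\end{lemma}

\begin{proof}
For any metric, the Leibniz rule and the symmetry of Hessians give
\[
2(\nabla_{\grad h}df)(\grad k)
=k\circ(f\circ h)+h\circ(f\circ k)-f\circ(h\circ k).
\]
So, for a metric with affine entries, associativity is equivalent to
\begin{equation}\label{conn}
\nabla_{\grad h}df=\tfrac12\,d(h\circ f)\quad(f,h\in V),
\qquad\text{that is,}\qquad
\Gamma^{ij}_k=-\tfrac12\,\partial_k g^{ij}.
\end{equation}
Under associativity, $[\grad h,\grad k]f=h\circ(k\circ f)-k\circ(h\circ f)=0$ for $f,h,k\in V$, so these gradient fields commute. By \eqref{conn}, the operators $\nabla_{\grad h}$ also commute on $dV$. Hence the curvature vanishes.

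The last formula in \eqref{conn} is linear in $g$. Therefore two metrics satisfying it are Poisson compatible exactly when their nondegenerate combinations satisfy it, that is, give associative products. The associator is polynomial in the coefficients of the combination, so it then vanishes for all complex coefficients.
\end{proof}

\section{Proof of (A)}

Let $V$ be the span of $1$ and the $u_\alpha^k$, and let $\circ$ be the product of $g_P$. By induction in \eqref{F}, all coefficients of all $F_\alpha$ lie in $V$. Admissibility is linear, so by the Lemma it suffices to prove closure and associativity.

\paragraph{Closure.}
We claim that
\begin{align}
F_\alpha(s)\circ F_\alpha(t)
&=\frac{P_\alpha(t)F_\alpha(s)-P_\alpha(s)F_\alpha(t)}{s-t},\label{T1}\\
F_\alpha(s)\circ F_\gamma(t)
&=-\frac{P_\alpha(s)}{s-\lambda_\beta}\,F_\gamma(t)
&&\text{if }\beta\to\alpha\text{ and }\beta\preceq\gamma,\label{T2}\\
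F_\gamma(s)\circ F_{\gamma'}(t)&=0
&&\text{if }\gamma,\gamma'\text{ are incomparable}.\label{T3}
\end{align}
The right-hand sides lie in $V$, so these formulas imply closure.

Fix $\alpha$, omit it from the notation, and write $F=w\chi$ and $r_i=P(x_i)/\chi'(x_i)$. The tensor $g_P$ is diagonal, and $w$ and $\chi$ involve disjoint sets of variables. Hence
\[
F(s)\circ F(t)=\chi(s)\chi(t)\Bigl(w\circ w+w\sum_{i\in\alpha}\frac{r_i}{(s-x_i)(t-x_i)}\Bigr).
\]
The partial fraction expansion $P(s)/\chi(s)=As+B+\sum_i r_i/(s-x_i)$ gives
\[
\frac{P(t)F(s)-P(s)F(t)}{s-t}
=\chi(s)\chi(t)\Bigl(-Aw+w\sum_{i\in\alpha}\frac{r_i}{(s-x_i)(t-x_i)}\Bigr).
\]
Thus \eqref{T1} is equivalent to $w_\alpha\circ w_\alpha=-A_\alpha w_\alpha$. For a root, this is (i). If \eqref{T1} holds for $\alpha$ and $\beta\to\alpha$, put $t=\lambda_\beta$ and use (ii) to get
\begin{equation}\label{edge}
F_\alpha(s)\circ w_\beta=-\frac{P_\alpha(s)}{s-\lambda_\beta}\,w_\beta .
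\end{equation}
Letting $s$ tend to $\lambda_\beta$ gives $w_\beta\circ w_\beta=-A_\beta w_\beta$. This proves \eqref{T1} by induction.

For $\gamma\succeq\beta$, the quotient $F_\gamma/w_\beta$ involves only variables from blocks $\succeq\beta$. So \eqref{edge} implies \eqref{T2}.

In \eqref{T3}, if $\gamma$ and $\gamma'$ lie in different trees, the two factors share no variables. Otherwise $\gamma\succeq\beta$ and $\gamma'\succeq\beta'$ for distinct children $\beta,\beta'$ of some $\alpha$, and the product is a multiple of $w_{\beta'}\circ w_\beta$. This is the value of \eqref{edge} at $s=\lambda_{\beta'}$. It vanishes by (ii) if the two labels differ, and by (iii) if they agree.

\paragraph{Associativity.}
This part holds for arbitrary polynomials $P_\alpha$. By continuity in their coefficients, we may assume that $g=g_P$ is nondegenerate at the point considered. Its inverse is
\[
G=\sum_\alpha\sum_{i\in\alpha}\frac{F'_\alpha(x_i)}{P_\alpha(x_i)}\,dx_i^2 .
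\]
Number the coordinates $u_\alpha^k$ as $u^1,\dots,u^n$. Since $F_\alpha(s)$ is affine in $u$, the polynomial $\varphi_{\alpha k}(s)=\partial F_\alpha(s)/\partial u^k$ has constant coefficients. Differentiating $F_\alpha(x_i)=0$ gives
$F'_\alpha(x_i)\,\partial x_i/\partial u^k=-\varphi_{\alpha k}(x_i)$. Therefore
\[
G_{kl}\,du^l=-\sum_\alpha\sum_{i\in\alpha}\frac{\varphi_{\alpha k}(x_i)}{P_\alpha(x_i)}\,dx_i .
\]
Each summand involves a single variable, so this form is closed. Hence $\partial_mG_{kl}$ is totally symmetric, and so is
\[
u^a\circ(u^b\circ u^c)=-g^{am}g^{bk}g^{cl}\,\partial_mG_{kl}.
\]
This is associativity. \qed

\section{Proof of (B)}

Let $V$ be the space of affine functions in the given Frobenius coordinates. Let $\circ$ and $\tcirc$ be the products of $g$ and $\tilde g$. By the Lemma, all their linear combinations are associative. Both metrics have affine entries, so they extend holomorphically to a complex neighbourhood of $o$.

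\subsection*{Step 1. The multiplication table}

Let $\ell_1,\dots,\ell_n$ be the eigenvalues at $o$. Choose $f_i\in V$ such that $f_i(o)=0$ and $df_i$ spans the kernel of $(\tilde g-\ell_i g)(o)$. Then $1,f_1,\dots,f_n$ is a basis of $V$. At $o$, both metrics are diagonal in the basis $df_i$, with nonzero entries $p_i$ and $\tilde p_i=\ell_ip_i$.

Fix $i$, let $\bullet$ be the product of $\tilde g-\ell_i g$, and let $y=f_i\bullet h$ with $h\in V$. Every $\bullet$-product with $f_i$ vanishes at $o$. Hence $y(o)=0$, and
\[
(y\bullet k)(o)=\bigl(f_i\bullet(h\bullet k)\bigr)(o)=0\qquad\text{for all }k\in V.
\]
So $dy$ lies in the same one-dimensional kernel as $df_i$. Since $y$ is affine, $y\in\C f_i$.

We can therefore define numbers $c_{ij}$, for $i\ne j$, by
\[
f_i\tcirc f_j-\ell_i\,f_i\circ f_j=(\ell_j-\ell_i)\,p_jc_{ij}\,f_i .
\]
Solving this equation together with the one for $(j,i)$ gives
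\begin{equation}\label{off}
f_i\circ f_j=p_jc_{ij}f_i+p_ic_{ji}f_j\qquad(i\ne j),
\end{equation}
and the same formula for $\tcirc$ with $\tilde p$ in place of $p$.

The coefficient of $f_j$ in any $y\in V$ is $(y\circ f_j)(o)/p_j$. For $j\ne i$ we have
$((f_i\circ f_i)\circ f_j)(o)=((f_i\circ f_j)\circ f_i)(o)=p_ip_jc_{ij}$. Consequently
\begin{equation}\label{sq}
f_i\circ f_i\in p_i\Bigl(1+\sum_{j\ne i}c_{ij}f_j\Bigr)+\C f_i .
\end{equation}
Again the same holds for $\tcirc$ and $\tilde p$. We shall construct the forest and the coordinates from the $f_i$ and $c_{ij}$ alone. These are common to both metrics, so from now on it suffices to treat $g$.

\subsection*{Step 2. The forest}

For distinct $i,j,k$, compare the coefficients of $f_i$ in
$(f_i\circ f_j)\circ f_k=f_i\circ(f_j\circ f_k)$. By \eqref{off},
\begin{equation}\label{C}
c_{ij}c_{ik}=c_{ij}c_{jk}+c_{ik}c_{kj}.
\end{equation}
Write $j\preceq i$ if $j=i$ or $c_{ij}\ne0$. Write $j\prec i$ if $j\preceq i$ but not $i\preceq j$. Three facts are immediate from \eqref{C}:
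\begin{itemize}
\item if $k\preceq j\preceq i$, then $k\preceq i$;
\item if $j\preceq i$ and $k\preceq i$, then $j\preceq k$ or $k\preceq j$;
\item if $k\prec j\preceq i$, then $c_{ik}=c_{jk}$.
\end{itemize}
By the first, $\preceq$ is a preorder. Take its equivalence classes as the blocks. By the second, the predecessors of each block form a chain, so the blocks form a rooted forest. We compare an index with a block by using the block of that index.

Fix a block $\alpha$. The linear system
\begin{equation}\label{lin}
c_{ij}(z_i-z_j)=m_j\qquad(j\in\alpha,\ \ i\succeq\alpha,\ \ i\ne j)
\end{equation}
has a solution with all $m_j\ne0$. To see this, choose $k\in\alpha$ and put
\[
z_k=0,\quad m_k=1,\qquad z_i=1/c_{ik},\quad m_j=-c_{kj}/c_{jk}\qquad(i,j\ne k).
\]
Then \eqref{lin} is immediate if $k\in\{i,j\}$, and is \eqref{C} otherwise.

Take any such solution. Put $\xi_j=z_j$ for $j\in\alpha$. For $\beta\to\alpha$, the third fact shows that $z_i=z_k+m_k/c_{ik}$ takes one value for all $i\succeq\beta$. Call this value $\lambda_\beta$.

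Replacing $f_j$ by $m_jf_j$ replaces $p_j$ by $m_j^2p_j$ and each $c_{ij}$ by $c_{ij}/m_j$. It leaves the other columns of the matrix $(c_{ij})$ unchanged. After doing this in every block we have, for $j\in\alpha$ and $i\ne j$,
\begin{equation}\label{c}
c_{ij}=\begin{cases}
1/(\xi_i-\xi_j),& i\in\alpha,\\
1/(\lambda_\beta-\xi_j),& i\succeq\beta\text{ for some }\beta\to\alpha,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
All denominators are nonzero by \eqref{lin}, so $\xi=(\xi_1,\dots,\xi_n)$ lies in $\Omega$.

\subsection*{Step 3. The polynomials}

Define $V$-valued rational functions by
\[
E_\alpha(s)=e_\alpha+\sum_{j\in\alpha}\frac{f_j}{s-\xi_j},\qquad
e_\alpha=1\ \text{ for a root }\alpha,\qquad
e_\beta=E_\alpha(\lambda_\beta)\ \text{ for }\beta\to\alpha .
\]
By \eqref{c} and \eqref{off}, for every $i\succeq\alpha$,
\begin{equation}\label{e}
e_\alpha=1+\sum_{j\prec\alpha}c_{ij}f_j,\qquad
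e_\alpha\circ f_i=-a_\alpha f_i,\qquad
\text{where }\ a_\alpha=-\sum_{j\prec\alpha}p_jc_{ij}^2 .
\end{equation}
The number $a_\alpha$ does not depend on $i$, and it is zero for a root.

For $i\in\alpha$, formulas \eqref{off}, \eqref{c} and \eqref{e} give
\[
(s-\xi_i)\,f_i\circ E_\alpha(s)
=-a_\alpha(s-\xi_i)f_i+f_i\circ f_i
+\sum_{j\in\alpha\setminus\{i\}}\Bigl(\frac1{\xi_i-\xi_j}-\frac1{s-\xi_j}\Bigr)(p_jf_i-p_if_j).
\]
By \eqref{sq}, the element $f_i\circ f_i-\sum_{j\in\alpha\setminus\{i\}}p_if_j/(\xi_i-\xi_j)$ lies in $p_ie_\alpha+\C f_i$. So, for some constant $b_i$,
\begin{equation}\label{key}
(s-\xi_i)\,f_i\circ E_\alpha(s)=p_iE_\alpha(s)-R_i(s)f_i,\qquad
R_i(s)=a_\alpha s+b_i+\sum_{j\in\alpha}\frac{p_j}{s-\xi_j}.
\end{equation}
We now use associativity three more times.

\medskip\noindent
(a) \emph{The function $R_i$ is the same for all $i\in\alpha$.}
Let $j\in\alpha\setminus\{i\}$, and multiply \eqref{key} by $(s-\xi_j)f_j$ in the algebra:
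\[
(s-\xi_i)(s-\xi_j)\,f_j\circ f_i\circ E_\alpha-p_ip_jE_\alpha
=-p_iR_jf_j-(s-\xi_j)R_i\,\frac{p_jf_i-p_if_j}{\xi_i-\xi_j}.
\]
The left-hand side is symmetric in $i$ and $j$. Compare the coefficient of $f_i$ on the right before and after interchanging $i$ and $j$. This gives
\[
(s-\xi_j)R_i=(\xi_i-\xi_j)R_i+(s-\xi_i)R_j,
\]
so $R_i=R_j$. Denote this common function by $R_\alpha$.

\medskip\noindent
(b) \emph{If $\beta\to\alpha$, then $R_\alpha(\lambda_\beta)=0$ and $R_\alpha'(\lambda_\beta)=a_\beta$.}
Take $i\in\alpha$ and $k\in\beta$, so that $(\lambda_\beta-\xi_i)f_i\circ f_k=p_if_k\ne0$. Put $s=\lambda_\beta$ in \eqref{key} and multiply by $f_k$:
\[
p_i\,f_k\circ e_\beta=p_i\,f_k\circ e_\beta-R_\alpha(\lambda_\beta)\,f_k\circ f_i .
\]
Hence $R_\alpha(\lambda_\beta)=0$. Also, by \eqref{c} and \eqref{e},
\[
R'_\alpha(\lambda_\beta)=a_\alpha-\sum_{j\in\alpha}\frac{p_j}{(\lambda_\beta-\xi_j)^2}=a_\beta .
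\]

\medskip\noindent
(c) \emph{If distinct children $\beta,\gamma$ of $\alpha$ have the same label, then $a_\gamma=0$.}
In this case $e_\beta=e_\gamma$. Take $i\in\beta$ and $k\in\gamma$. Since $f_j\circ f_k=0$ for all $j\in\beta$, formulas \eqref{sq} and \eqref{e} give
\[
0=f_i\circ(f_i\circ f_k)=(f_i\circ f_i)\circ f_k=p_i\,e_\gamma\circ f_k=-p_ia_\gamma f_k .
\]

\medskip
Let $\pi_\alpha(s)$ be the model polynomial $F_\alpha(s)$ of \eqref{F} evaluated at $x=\xi$, and let $\kappa_\alpha\neq0$ be its leading coefficient. Then
\[
P_\alpha=\pi_\alpha R_\alpha
\]
is a polynomial of degree at most $n_\alpha+1$, with $A_\alpha=\kappa_\alpha a_\alpha$. This gives (i). For $\beta\to\alpha$ we have $\kappa_\beta=\pi_\alpha(\lambda_\beta)$, so (b) gives $P_\alpha(\lambda_\beta)=0$ and $P_\alpha'(\lambda_\beta)=\kappa_\beta a_\beta=A_\beta$. This is (ii), and then (c) gives (iii). Thus $P$ is admissible.

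\subsection*{Step 4. Identification with the model}

Put $\Phi_\alpha=\pi_\alpha E_\alpha$. This is a polynomial in $s$ with coefficients in $V$:
\[
\Phi_\alpha(s)=\kappa_\alpha e_\alpha s^{n_\alpha}-\sum_{k=1}^{n_\alpha}v_\alpha^k s^{n_\alpha-k}.
\]
The leading coefficients obey the recursion in \eqref{F}: they equal $1$ for roots, and $\kappa_\beta e_\beta=\Phi_\alpha(\lambda_\beta)$ for $\beta\to\alpha$. So the span of $1$ and the $n$ functions $v_\alpha^k$ contains all coefficients of all $\Phi_\alpha$. It therefore contains every $f_i=\Phi_\alpha(\xi_i)/\pi_\alpha'(\xi_i)$. Hence the $v_\alpha^k$ are coordinates, affinely equivalent to the given ones.

At $o$ we have $E_\alpha=1$ and $\Phi_\alpha=\pi_\alpha$, so $v(o)=u(\xi)$. Since $\xi\in\Omega$, the equations $u(x)=v$ define coordinates $x$ near $o$ with $x(o)=\xi$. In these coordinates $F_\alpha=\Phi_\alpha=\pi_\alpha E_\alpha$.

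It remains to check that $g$ and $g_P$ give the same products of the $f_i$. The product of $g_P$ satisfies \eqref{T1}--\eqref{T3}. Dividing by the polynomials $\pi$ gives the same identities with $E,R$ in place of $F,P$. Now take residues.
\begin{itemize}
\item The residue of \eqref{T1} at $t=\xi_i$ is \eqref{key}. This identity determines $f_i\circ E_\alpha(s)$, and hence its residues $f_i\circ f_j$, for all $i,j\in\alpha$.
\item The residue of \eqref{T2} at $s=\xi_j$, $t=\xi_i$ is $f_j\circ f_i=p_jf_i/(\lambda_\beta-\xi_j)$, for $j\in\alpha$ and $i\in\gamma$. This agrees with \eqref{off} and \eqref{c}.
\item By \eqref{T3}, $f_i\circ f_j=0$ for indices in incomparable blocks. This also agrees with \eqref{off} and \eqref{c}.
\end{itemize}
The $df_i$ form a coframe, so $g=g_P$. The same argument gives $\tilde g=g_{\tilde P}$ in the same coordinates.

\subsection*{Step 5. Reality}

Define $i^*$ by $\ell_{i^*}=\overline{\ell_i}$, and in Step 1 choose $f_{i^*}=\overline{f_i}$. Then $c_{i^*j^*}=\overline{c_{ij}}$, so $*$ acts on the forest. The only further choice was a solution of \eqref{lin} for each block.

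If $\alpha^*\ne\alpha$, choose conjugate solutions for $\alpha$ and $\alpha^*$. If $\alpha^*=\alpha$, replace a solution $(z_i,m_j)$ by
\[
\bigl(\zeta z_i+\overline{\zeta z_{i^*}},\ \ \zeta m_j+\overline{\zeta m_{j^*}}\bigr).
\]
This is a conjugation symmetric solution of \eqref{lin}. Its $m$-components are all nonzero if $\zeta\in\C$ avoids finitely many real lines.

All subsequent constructions commute with conjugation. In particular $x_{i^*}=\overline{x_i}$ at real points, because $x_i$ is the root of $\Phi_\alpha$ near $\xi_i$. If the eigenvalues are real, then $*$ is the identity and everything is real. \qed

\section{The generic case}

We also recover \cite[Theorem 3]{BKM}, including its uniqueness assertion.

\begin{corollary}
In {\rm(B)}, if every diagonal component of $g$ depends on all the diagonal coordinates, then there is only one block. For one-block metrics $g_P,g_{\tilde P}$ with $n\ge2$ and $P,\tilde P$ admissible and not proportional, common Frobenius coordinates are unique up to an affine change.
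\end{corollary}

\begin{proof}
A component of $g_P$ with index in a root block depends only on the variables of that block. This proves the first assertion.

For the second, the eigenvalues $\tilde P(x_i)/P(x_i)$ are distinct on a dense open set. Near a point of this set, (B) shows that any common Frobenius system is affinely equivalent to $u(y)$ for some model coordinates $y$. Both $dx_i$ and $dy_i$ are eigencovectors, so $y_i=y_i(x_i)$ after renumbering. By the first assertion, the $y$-model also has one block.

For $j\ne i$, take the logarithmic derivative in $x_j$ of $g(dy_i,dy_i)=(y_i')^2g(dx_i,dx_i)$. This gives $y_j'/(y_i-y_j)=1/(x_i-x_j)$, and hence
\[
y_j'(x_j)=\frac{y_i-y_j}{x_i-x_j}=y_i'(x_i).
\]
So $y_i=ax_i+b$ with constants $a\neq0$ and $b$ independent of $i$, and $u(y)$ is affine in $u(x)$. The second derivatives of the transition map thus vanish on a dense set, and therefore everywhere.
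\end{proof}

\end{document}
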